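\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\renewcommand{\rho}{\varrho}
\renewcommand{\phi}{\varphi}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\newcommand{\s}{\sigma}
\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\wD}{\widehat D}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\dist}{\operatorname{dist}}

\title[Levi umbilical hypersurfaces]{Local structure and topology of Levi umbilical hypersurfaces}
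\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify Levi umbilical hypersurfaces of $\C^{n+1}$, $n\ge2$, locally and up to isotopy, with no assumption on the Levi curvature. Away from their Levi flat points they are the level sets of K\"ahler potentials of the Euclidean metric. By attaching handles within this class, we prove that every compact strictly pseudoconvex hypersurface is isotopic to a Levi umbilical one. The contact manifolds obtained in this way are exactly the boundaries of the rationally convex strictly pseudoconvex domains.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a real hypersurface of $\C^{n+1}$, $n\ge 2$. Its complex tangent spaces carry two hermitian forms, the Euclidean metric and the Levi form, and $M$ is called Levi umbilical when the second is a multiple of the first at every point. The factor $H$ is the Levi curvature. Monti and Morbidelli \cite{MM} observed that the regular level sets of the functions
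\begin{equation}\label{pot}
   \rho(z)=|z|^2+\Phi(z),\qquad \Phi \text{ pluriharmonic},
\end{equation}
are Levi umbilical. We call such functions \emph{potentials}, since they are the K\"ahler potentials of the Euclidean metric.

The question raised in \cite{MM} is what takes the place of the theorem of Darboux, by which an umbilical hypersurface is a piece of a sphere or of a hyperplane. It is answered there when $H$ is a non zero constant: one finds only spheres and boundaries of tubes with spherical section. In this paper we answer it for arbitrary $H$.

Locally, there is nothing besides \eqref{pot}. Near a point where $H\neq0$, a Levi umbilical hypersurface is the zero set of a potential. The set $\{H=0\}$ is a union of complex hypersurfaces. If $M$ is real analytic and not Levi flat, these are the poles of the form $\p\Phi$, which is meromorphic. If $M$ is compact, then $H>0$ and a single potential defines the whole domain bounded by $M$. This is Theorem \ref{local}.

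Our main result is global. A compact level set of a potential is a very special object, because the solution of the Dirichlet problem for the Laplacian with boundary value $|z|^2$ has to be pluriharmonic. Nevertheless, we prove that \emph{every compact strictly pseudoconvex hypersurface of $\C^{n+1}$, $n\geq 2$, is isotopic to a real analytic Levi umbilical hypersurface}. Equivalently, an isotopy class of compact hypersurfaces has a Levi umbilical member if and only if the enclosed domain can be built from handles of index at most $n+1$ (Theorem \ref{topo}). For instance, every finitely presented group is the fundamental group of a compact Levi umbilical hypersurface of $\C^3$. We also determine the contact manifolds which occur. They are the boundaries of the rationally convex strictly pseudoconvex domains (Theorem \ref{contact}).

Both statements follow from Theorem \ref{main}, which holds also in $\C^2$: every Weinstein domain of $\C^{n+1}$, with the standard symplectic form, can be shrunk by an isotopy to a sublevel set of a potential. The proof attaches one handle at a time. The usual tools for this operation, such as convex reparametrizations and regularized maxima, destroy the form \eqref{pot}. We proceed as follows instead. Let $D$ be a real analytic isotropic disc attached to $\{\rho\le0\}$. There is a potential $\s\ge0$ which vanishes on $D$, and near $\p D$ we have $\rho-\s=\Re G$ with $G$ holomorphic. We join $\rho$ to $\s$ by the potential
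\[
     \s+\e\Re\psi(G/\e),
\]
where $\psi$ is an explicit conformal map, defined on a half plane with a channel attached. A correction of order $\e^2$ opens the handle, and the remaining errors, of order $\e^3$, are removed by solving a $\bar\p$-equation.

The local statement at points where $H\ne0$ is elementary. It amounts to applying to $|z|^2$ the characterization of CR pluriharmonic functions of Bedford and Federbush \cite{BF} and Lee \cite{L}. The pseudohermitian geometry of level sets of K\"ahler potentials has been studied by Son \cite{So}. These level sets also appear in the inequality
\begin{equation}\label{HK}
     \int_{\p\Om}\frac1H\ \ge\ 2(n+1)|\Om|
\end{equation}
of Martino and Montanari \cite{MaM}, extended to K\"ahler manifolds by Wang \cite{Wa}. These authors show that equality holds precisely for sublevel sets of potentials, and it is pointed out in \cite{MaM} that such a set need not be a ball. Our results determine all the isotopy classes of extremal domains for \eqref{HK} when $n\ge2$.

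On the topological side, the isotopy classes of strictly pseudoconvex domains in $\C^{n+1}$, $n\ge2$, were found by Eliashberg \cite{E}. The work closest to ours is that of Cieliebak and Eliashberg \cite{CE2}. Using the Lagrangian caps of Eliashberg and Murphy \cite{EM}, they proved that each of these classes contains a rationally convex domain, and we rely on their theorem. By results of Duval and Sibony \cite{DS} and Nemirovski \cite{N}, a strictly pseudoconvex domain is rationally convex when it is defined by a K\"ahler potential of \emph{some} K\"ahler metric of $\C^{n+1}$. What we add is that this metric can be taken to be the Euclidean one.

A second question in \cite{MM} is whether a compact hypersurface of $\C^2$ with constant Levi curvature is a sphere; see \cite{HL} and \cite{MT} for partial answers. We do not settle that question. The hypersurfaces constructed here have, in general, non constant Levi curvature.

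\medskip\noindent\textbf{Notation.} We write $\langle\cdot,\cdot\rangle$ for the Euclidean product, $\nabla$ for the Euclidean gradient, $J$ for the complex structure and $\om(u,v)=\langle Ju,v\rangle$. We let $d^cf=-df\circ J=\iota_{\nabla f}\om$. Thus $\rho$ is a potential if and only if $dd^c\rho=4\om$, and $F$ is holomorphic if and only if $d\Im F=d^c\Re F$. Potentials on open sets are real analytic. Hypersurfaces are embedded, oriented and of class $C^\infty$. A \emph{domain} is a compact submanifold of $\C^{n+1}$ of full dimension with smooth boundary, not necessarily connected. Isotopies are ambient isotopies of $\C^{n+1}$. The index $j$ runs from $1$ to $n+1$. Positive constants independent of the small parameter $\e$ are denoted by $c$ and $C$.

\section{Levi form and examples}

Let $M\subset\C^{n+1}$ be a hypersurface with unit normal $\nu$ and second fundamental form $h(u,v)=\langle d\nu(u),v\rangle$. Let $\eta$ be the $1$-form $\langle J\nu,\cdot\rangle$ on $M$, and let $\xi=\ker\eta$ be the complex tangent bundle. For $u,v\in\xi$ we have
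\[
   d\eta(u,Jv)=\langle J\,d\nu(u),Jv\rangle-\langle J\,d\nu(Jv),u\rangle=h(u,v)+h(Ju,Jv).
\]
The right hand side is twice the hermitian part of $h$, which is the Levi form. Hence $M$ is Levi umbilical with Levi curvature $H$, in the normalization of \cite{MM}, if and only if
\begin{equation}\label{umb}
     d\eta=2H\om\quad\text{on }\xi .
\end{equation}
Suppose that $M$ is a regular level set of a potential $\rho$ and $\nu=\nabla\rho/|\nabla\rho|$. Then $d^c\rho=|\nabla\rho|\,\eta$ on $M$, and \eqref{umb} holds with $H=2/|\nabla\rho|$. Here it is enough that $\rho$ be defined on one side of $M$ and smooth up to $M$.

The next proposition contains the identities needed for the converse. We denote by $\nu_j$ the complex components of $\nu$.

\begin{proposition}\label{ident}
Let $M\subset\C^{n+1}$, $n\ge2$, be Levi umbilical. Then:
\begin{itemize}
\item[i)] there is a smooth $1$-form $\beta$ on $M$ such that $dH+H\beta=0$ on $\xi$;
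\item[ii)] on the set $\{H\ne0\}$, the restriction to $M$ of the form
\begin{equation}\label{alpha}
   \alpha=\sum_j\alpha_j\,dz_j,\qquad \alpha_j=\bar z_j-\frac{\bar\nu_j}{H},
\end{equation}
is closed, and its real part is $\frac12\,d|z|^2$.
\end{itemize}
\end{proposition}

\begin{proof}
By \eqref{umb} we can write $d\eta=2H\om+\eta\wedge\beta$ on $M$. Differentiating and restricting to $\xi$, we get $(dH+H\beta)\wedge\om=0$ on $\xi$. As $\xi$ has real dimension at least $4$, the product with $\om$ is injective on $1$-forms. This proves i).

By i) we have $\eta\wedge(dH+H\beta)=0$, and therefore
\[
   d\Big(\frac\eta H\Big)=\frac{2H^2\om+\eta\wedge(H\beta+dH)}{H^2}=2\om .
\]
On $M$ we have $\sum_j\bar\nu_jdz_j=i\eta$, so that $\alpha=\sum_j\bar z_jdz_j-i\eta/H$. Since $d\big(\sum_j\bar z_jdz_j\big)=2i\om$, statement ii) follows.
\end{proof}

The following examples show that $\Phi$ in \eqref{pot} should be allowed to have singularities.

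\begin{example}
Let $P\not\equiv0$ be a holomorphic polynomial. The potential $|z|^2-\log|P|$ is an exhaustion function of $\{P\neq0\}$. Its non empty regular level sets are compact and Levi umbilical.
\end{example}

\begin{example}[Levi flat points]\label{flat}
Near the origin, each of the equations
\[
    \Re z_1=|z_1|^2|z|^2,\qquad\qquad \Im\big(z_1e^{-i|z|^2}\big)=0
\]
defines a real analytic hypersurface containing $\{z_1=0\}$. Where $z_1\ne0$, these are level sets of the potentials $|z|^2-\Re(1/z_1)$ and $|z|^2-\arg z_1$. By continuity they are Levi umbilical everywhere. The Levi curvature vanishes on $\{z_1=0\}$, and in the second case it changes sign.
\end{example}

\section{Liouville fields and their properties}

In this section and in the next one, $n\ge1$. A vector field $X$ on an open subset of $\C^{n+1}$ is a \emph{Liouville field} if the form $\la=\iota_X\om$ satisfies $d\la=4\om$. The factor $4$ is chosen so that the gradient of a potential $\rho$ is a Liouville field, with $\la=d^c\rho$. The flow of $X$ at time $t$ multiplies $\om$ and $\la$ by $e^{4t}$. The form $\la$ restricts to a contact form on every hypersurface transversal to $X$.

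A domain $W$ is a \emph{Weinstein domain} if, near $W$, there are a Liouville field $X$ pointing outwards along $\p W$ and a Morse function $\phi$ such that, for some $\delta>0$,
\begin{equation}\label{lyap}
      X\phi\ge\delta\big(|X|^2+|d\phi|^2\big).
\end{equation}
One usually asks also that $\phi$ be constant on $\p W$, see \cite{CE1}; we shall not need this. A domain $\Om$ is a \emph{potential domain} if $\Om=\{\rho\le0\}$, where $\rho$ is a potential on a neighbourhood of $\Om$ and $d\rho\ne0$ on $\p\Om$.

Fix a domain $W$. We say that a triple $(\Om,X,\phi)$ is \emph{admissible} if:
\begin{itemize}
\item[(A1)] $\Om=\{\rho\le0\}$ is a potential domain, possibly empty, contained in $\inte W$;
\item[(A2)] $X$ is a Liouville field and $\phi$ is a Morse function on a neighbourhood of $W\setminus\inte\Om$, and \eqref{lyap} holds there;
\item[(A3)] $X$ points out of $W$ along $\p W$ and out of $\Om$ along $\p\Om$;
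\item[(A4)] the closed form $\la-d^c\rho$ is exact near $\p\Om$.
\end{itemize}
The \emph{zeros} of the triple are the zeros of $X$ in $W\setminus\inte\Om$. They are the critical points of $\phi$, so they are finite in number, and none of them lies on $\p W\cup\p\Om$.

Given a subspace $E\subset\C^{n+1}$ which is isotropic for $\om$, let $A_E$ be the linear map equal to $-1$ on $E$, to $5$ on $JE$ and to $2$ on $(E\oplus JE)^\perp$. The field $x\mapsto A_Ex$ is a Liouville field.

\begin{proposition}\label{prep}
In an admissible triple we can change $X$ and $\phi$, keeping the triple admissible and the zeros unchanged, in such a way that:
\begin{itemize}
\item[i)] $X=\nabla\rho$ at the points of $\p\Om$;
\item[ii)] at each zero, the linearization of $X$ is $A_E$ for some isotropic $E$;
\item[iii)] $X$ is real analytic.
\end{itemize}
\end{proposition}

\begin{proof}
\textit{Step 1.} Choose a collar $\{|\rho|<4s\}$ of $\p\Om$ where $X\rho>0$ and $\la=d^c\rho+dS$. Let $\chi:\R\to[0,1]$ be smooth, with $\chi=0$ on $(-\infty,s]$ and $\chi=1$ on $[2s,\infty)$. In the collar, replace $\la$ by $d^c\rho+d(\chi(\rho)S)$. The new Liouville field is
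\[
    X'=(1-\chi)\nabla\rho+\chi X-\chi'S\,J\nabla\rho .
\]
The last term is tangent to the level sets of $\rho$, and thus $X'\rho>0$. Take a smooth $\kappa$ with $\kappa'>0$ on $(-\infty,3s)$ and $\kappa=0$ on $[3s,\infty)$, and replace $\phi$ by $\phi+L\kappa(\rho)$. For large $L$ this function has positive derivative along $X'$ in the collar, so \eqref{lyap} holds again. We may therefore assume that $X=\nabla\rho$ near $\p\Om$.

\smallskip\noindent\textit{Step 2.} Place a zero at the origin. Let $A$ be the linearization of $X$ and let $Q$ be the quadratic part of $\phi$. By \eqref{lyap},
\begin{equation}\label{linlyap}
     dQ_x(Ax)>0\quad\text{for }x\neq0 .
\end{equation}
Hence $A$ has no purely imaginary eigenvalue. Conversely, for any such linear map the quadratic forms satisfying \eqref{linlyap} make up a non empty open convex set, and they are non degenerate.

The stable subspace $E$ of $A$ is isotropic, because $e^{tA}$ contracts $E$ and expands $\om$. The identity $\om(Au,v)+\om(u,Av)=4\om(u,v)$ shows that $A$ preserves also the $\om$-orthogonal space $E^\om\supset E$. On the three spaces $E$, $E^\om/E$ and $\C^{n+1}/E^\om$, the eigenvalues of $A$ have respectively negative, positive and positive real part, while $A_E$ acts as the scalars $-1$, $2$ and $5$. It follows that $A_t=(1-t)A+tA_E$ has no purely imaginary eigenvalue for $0\le t\le1$. By a partition of unity in $t$ we find a smooth path of quadratic forms $Q_t$, with $Q_0=Q$, such that each pair $(A_t,Q_t)$ satisfies \eqref{linlyap}.

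Let $S$ be the quadratic form with $dS=\iota_{(A_E-A)x}\,\om$. Let $\tau$ be a smooth function with values in $[0,1]$, equal to $1$ for $|x|\le\e^2$ and to $0$ for $|x|\ge\e$, such that $|x||d\tau|\le C/|\log\e|$. Replace $\la$ by $\la+d(\tau S)$ and $\phi$ by $\phi+Q_{\tau(x)}(x)-Q(x)$. For $|x|\le\e$ and $t=\tau(x)$, the new field is $A_tx+o(1)|x|$ and the differential of the new function is $(dQ_t)_x+o(1)|x|$, where $o(1)\to0$ uniformly as $\e\to0$. So \eqref{lyap} persists for small $\e$ and no zero is created. Doing this at each zero we obtain ii).

\smallskip\noindent\textit{Step 3.} We use Cartan's Theorems A and B for real analytic manifolds \cite{C,G}, on an open neighbourhood of $W\setminus\inte\Om$. Every de Rham class has a real analytic representative. Hence $\la=\la_0+dS$, where $\la_0$ is real analytic and $S$ is smooth. By Step 1, $S$ is real analytic near $\p\Om$. Let $\mathcal I$ be the sheaf of real analytic functions which vanish on $\p\Om$ together with their differential. By Theorem B there is a global real analytic $S_0$ such that $S-S_0$ is a section of $\mathcal I$ near $\p\Om$. By Theorem A and a partition of unity, near $W\setminus\inte\Om$ we have a finite sum
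\[
      S=S_0+\sum_{l\ge1} r_lS_l,
\]
where the $r_l$ are global sections of $\mathcal I$ and the $S_l$ are smooth. Replace each $S_l$, $l\ge1$, by a $C^2$-close polynomial with the same $2$-jets at the zeros. The new field is real analytic and $C^1$-close to $X$. It agrees with $X$ on $\p\Om$, and to first order at the zeros. Thus \eqref{lyap} and (A3) persist, and so does (A4).
\end{proof}

Next we associate a potential with an isotropic submanifold.

\begin{lemma}\label{sigma}
Let $N\subset\C^{n+1}$ be a real analytic submanifold on which $\om$ vanishes.
\begin{itemize}
\item[i)] There is a potential $\s$ near $N$ such that $\s=0$ and $d\s=0$ at the points of $N$. At these points the Hessian of $\s$ is the linear map equal to $0$ on $TN$, to $4$ on $JTN$ and to $2$ on $(TN\oplus JTN)^\perp$.
\item[ii)] Every real analytic function on $N$ extends holomorphically to a neighbourhood of $N$.
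\end{itemize}
\end{lemma}

\begin{proof}
Let $x(t)$, $t\in\R^k$, be a local real analytic parametrization of $N$. Extend it to complex $t$ and let $x^*(t)=\overline{x(\bar t)}$. Consider the equations
\begin{equation}\label{foot}
    \sum_j\big(z_j-x_j(t)\big)\frac{\p x_j^*}{\p t_l}(t)=0,\qquad l=1,\dots,k .
\end{equation}
For real $t$ and $z=x(t)$, their Jacobian with respect to $t$ is minus the Gram matrix of the parametrization, because $\om=0$ on $N$. So they define a holomorphic map $t=t(z)$ near $N$. The construction is compatible with changes of parametrization, and composition with $t(z)$ proves ii).

The map $\pi(z)=\overline{x^*(t(z))}$ is well defined and antiholomorphic near $N$, and it is the identity on $N$. Along $N$ its differential is $1$ on $TN$, hence $-1$ on $JTN$, and it is $0$ on the orthogonal complement by \eqref{foot}. Again by \eqref{foot},
\[
   \sum_j\overline{\pi_j}\,dz_j=d\Big(\sum_jx_j^*(z_j-x_j)\Big)+\sum_jx_j^*\,dx_j .
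\]
The last form is closed, since for real $t$ its differential is the pull back of $2i\om$. Therefore $\sum_j\overline{\pi_j}\,dz_j$ is a closed holomorphic form. The closed form $2\Re\sum_j\overline{(z_j-\pi_j)}\,dz_j$ vanishes at the points of $N$, so in a tubular neighbourhood it has a primitive $\s$ which vanishes on $N$. This is a potential with $\nabla\s=2(z-\pi(z))$, and i) follows.
\end{proof}

Consider now a triple as in Proposition \ref{prep} with at least one zero. Let $p$ be a zero where $\phi$ takes the least value among all the zeros, and let $A_E$ be the linearization of $X$ at $p$. Assume that $k=\dim E\ge1$.

Follow backwards a non constant trajectory of the stable manifold of $p$. It cannot leave $W$, by (A3), and it cannot accumulate at a zero, by the choice of $p$. By \eqref{lyap} it reaches $\p\Om$ in finite time. Hence the part of the stable manifold which lies in $W\setminus\inte\Om$ is a compact embedded $k$-disc $D$. It meets $\Om$ only along $\Lambda=\p D$, and transversally. Following the flow a little further, we enlarge $D$ to an open disc $\wD\subset\Om\cup D$, which is real analytic because $X$ is. The forward flow contracts $\wD$ and expands $\la$. Therefore
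\begin{equation}\label{isot}
     \la=0\quad\text{and}\quad\om=0\qquad\text{on }T\wD .
\end{equation}
Let $\s$ be the potential given by Lemma \ref{sigma} for $N=\wD$. Near $D$ it is comparable with $\dist(\cdot,\wD)^2$.

\begin{lemma}\label{gamma}
For every $\ga_0>0$ there is a holomorphic function $\ga$ near $D$, with $\Re\ga\ge c$ and $|\ga|\le\ga_0$, such that for small $\e$ the potential $\s_\e=\s-\e^2\Re\ga$ satisfies
\begin{equation}\label{key}
      X\s_\e\ge\s-C|\s_\e|
\end{equation}
in a neighbourhood of $D$ independent of $\e$.
\end{lemma}

\begin{proof}
Since $X$ is tangent to $\wD$, the function $X\s$ and its differential vanish on $\wD$. Thus $|X\s|\le C\s$. Let $y$ and $w$ be the components of $z-p$ in $JE$ and in $(E\oplus JE)^\perp$. The quadratic parts of $\s$ and $X\s$ at $p$ are $2|y|^2+|w|^2$ and $20|y|^2+4|w|^2$. So $X\s-3\s$ vanishes to second order on $\wD$ and has positive normal Hessian at $p$. It follows that $X\s\ge3\s$ near $p$.

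As $X\phi\ge0$ near $D$ and $X\phi>0$ on $D\setminus\{p\}$, for large $L$ we have $X\s+L\s X\phi\ge3\s$ near $D$. Take a real polynomial which is $C^1$-close to $L\phi$ near $D$, restrict it to $\wD$, and let $\ell$ be a holomorphic extension of this restriction. Since $X$ is tangent to $\wD$, in a smaller neighbourhood of $D$ we have
\[
      X\s+\s\Re X\ell\ge2\s .
\]
Let $\ga$ be a small positive multiple of $e^{-\ell}$. Both $\ga$ and $X\ell$ are real on $\wD$, and hence $X\Re\ga=-\Re\ga\,\Re X\ell+O(\s)$. Using $\e^2\Re\ga=\s-\s_\e$, we find
\[
    X\s_\e=X\s+(\s-\s_\e)\Re X\ell+O(\e^2\s)\ge\s-C|\s_\e| . \qedhere
\]
\end{proof}

\section{Attaching a handle}

In this section we prove the inductive step of the construction.

\begin{theorem}\label{handle}
If $W$ has an admissible triple with $m\ge1$ zeros, then it has an admissible triple with $m-1$ zeros.
\end{theorem}

We shall use the following theorem of Eliashberg \cite{E}; see also \cite[Chapter 8]{CE1} and \cite{FK}.
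\begin{itemize}
\item[(E)] Let $\Om$ be a strictly pseudoconvex domain. Let $D$ be a compact totally real disc which meets $\Om$ exactly along $\p D$, transversally, and such that $JT_zD\subset T_z\p\Om$ for $z\in\p D$. Then $\Om\cup D$ has a basis of pseudoconvex open neighbourhoods.
\end{itemize}
We also need a function of one complex variable.

\begin{lemma}\label{psi}
There are an open set $\Sigma\subset\C$, a number $R$ and a holomorphic function $\psi$ on $\Sigma\cup\{\Re\zeta>R\}$ with the following properties, where $b=-\Re\psi$.
\begin{itemize}
\item[(a)] $\Sigma$ contains $\{\Re\zeta<-1\}\cup\{|\Im\zeta|<\pi/2\}$. The function $b|_\Sigma$ is positive and tends to $0$ at each point of $\p\Sigma$.
\item[(b)] $\psi(\zeta)=\zeta+O(|\zeta|^{-2})$ as $\Re\zeta\to-\infty$, and $\psi(\zeta)=O(e^{-\Re\zeta})$ as $\Re\zeta\to+\infty$.
\item[(c)] If $\zeta\in\Sigma$ and $|\psi|\ge1$, then $|\psi-\zeta|\le C$, $|\psi'|\le2$ and $\Re\psi'\ge c$.
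\item[(d)] If $\zeta\in\Sigma$ and $|\psi|\le1$, then $\Re\zeta\ge-2$, $|\psi'|\le C|\psi|$ and $\Re\psi'\ge c(b+|\psi|^2)$.
\item[(e)] If $\zeta\in\Sigma$ and $b\le|\psi|/2$, then $|\Im\zeta|\ge1$.
\end{itemize}
\end{lemma}

\begin{proof}
For $\Re w\le0$ and $w\neq0$, let
\[
    f(w)=w+\log\Big(1-\frac4w\Big)+\frac4{w-4},\qquad
    f'(w)=1-\frac1w+\frac1{w-4}-\frac4{(w-4)^2},
\]
with the principal logarithm. Since $|w-4|\ge4$ and $\Re(1-4/w)\ge1$, we have
\begin{equation}\label{fprime}
   \Re f'\ge\frac12+\frac{|\Re w|}{|w|^2},\qquad \Big|f'+\frac1w\Big|\le\frac32,\qquad \Re f\ge\Re w-1 .
\end{equation}
By the first inequality, $f$ is injective on the convex set $\{\Re w<0\}$. Let $\Sigma$ be the image of this set and let $\psi$ be the inverse map. The function $f$ is real on the negative axis. Integrating the first inequality along vertical segments, we get
\begin{equation}\label{argw}
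       |\Im f(w)|\ge|\arg(-w)| .
\end{equation}
If $b\le|\psi|/2$ then $|\arg(-\psi)|\ge\pi/3$, and (e) follows.

We have $f\to\infty$ as $w\to0$ and as $w\to\infty$. Hence $b\to0$ at $\p\Sigma$, and $\p\Sigma$ lies in the image of the imaginary axis. On this image $\Re\zeta\ge-1$ and $|\Im\zeta|\ge\pi/2$, by \eqref{fprime} and \eqref{argw}. The set in (a) is connected, meets $\Sigma$ and misses $\p\Sigma$. This proves (a).

By \eqref{fprime}, $|f'|$ is comparable with $\max\{1,|w|^{-1}\}$. Since $\Re\psi'=\Re f'/|f'|^2$ and $f-w$ is bounded for $|w|\ge1$, we obtain (c) and (d).

In the expansion of $f$ at infinity the terms of order $1/w$ cancel, and this gives the first half of (b). Finally,
\[
     e^{-f(w)}=\frac w{w-4}\exp\Big(-w-\frac4{w-4}\Big)
\]
is holomorphic near $w=0$ and has a simple zero there. Let $\psi_0$ be its local inverse. If $\zeta\in\Sigma$ and $\Re\zeta$ is large, then $\psi(\zeta)$ is small, and so $\psi(\zeta)=\psi_0(e^{-\zeta})$. This formula extends $\psi$ to a half plane $\{\Re\zeta>R\}$ and gives the second half of (b).
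\end{proof}

\begin{proof}[Proof of Theorem \ref{handle}]
We may assume that the triple $(\Om,X,\phi)$ is as in Proposition \ref{prep}. Let $p$ and $E$ be as in the previous section. We keep $X$ and $\phi$, and we replace $\Om$ by a potential domain $\Om'$ which contains $p$ and no other zero.

If $E=0$, the linearization of $X$ at $p$ is twice the identity. It is then enough to add to $\Om$ a small ball $\{|z-p|^2-\e^2\le0\}$. From now on $E\ne0$, and $D$, $\wD$, $\Lambda$, $\s$ are as above. We let $K=\Om\cup D$.

\smallskip\noindent\textit{Step 1. The difference $\rho-\s$.}
The closed form $\la-d^c\rho$ vanishes at the points of $\p\Om$. The closed form $\la-d^c\s$ vanishes on $T\wD$, by \eqref{isot}. Hence there are functions $S_-$ near $\p\Om$ and $S_+$ near $\wD$ such that
\begin{equation}\label{Spm}
\begin{aligned}
   \la-d^c\rho&=dS_-,\qquad &S_-&=0\ \text{ on }\p\Om,\\
   \la-d^c\s&=dS_+,\qquad &S_+&=0\ \text{ on }\wD .
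\end{aligned}
\end{equation}
Near $\Lambda$ let
\[
      G=\rho-\s+i(S_+-S_-).
\]
By \eqref{Spm}, $G$ is holomorphic. At the points of $\Lambda$ we have $G=0$ and $dG=d\rho+i\la$. In particular, at these points $XG=|\nabla\rho|^2>0$, and $d\Im G$ vanishes on $T\wD$. Thus on $\wD$ the function $\Re G$ vanishes exactly to first order along $\Lambda$, while $\Im G$ vanishes to second order. Letting $r=\dist(\cdot,\Lambda)$, near $\Lambda$ we get
\begin{gather}
    r\le C\big(\sqrt\s+|\Re G|\big),\qquad
    |\Im G|\le C_0\big(\sqrt\s+|\Re G|^2\big), \label{G1}\\
    \Re XG\ge c,\qquad |\Im XG|\le Cr . \label{G2}
\end{gather}

Take $\ga$ and $\s_\e$ from Lemma \ref{gamma}, with $\ga_0=1/(8C_0^2)$, and let
\[
      G_\e=G+\e^2\ga,\qquad \zeta=G_\e/\e .
\]
Then $\rho-\s_\e=\Re G_\e$. If $|\Re\zeta|\le\e^{-1/3}$ and $|\Im\zeta|\ge1$, the second inequality in \eqref{G1} gives $\sqrt\s\ge\e/(2C_0)$ for small $\e$. By the choice of $\ga_0$, we conclude that
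\begin{equation}\label{star}
    |\Re\zeta|\le\e^{-1/3},\quad|\Im\zeta|\ge1
    \qquad\Longrightarrow\qquad \s_\e\ge\frac\s2\ge c\e^2 .
\end{equation}

\smallskip\noindent\textit{Step 2. Choice of the neighbourhoods.}
Near $\Lambda$, the function $\Re G=\rho-\s$ is negative on $\Om\setminus\Lambda$ and positive on $D\setminus\Lambda$. By a partition of unity we find a smooth function $g$ near $K$, equal to $\Re G$ near $\Lambda$, which is negative on all of $\Om\setminus\Lambda$ and positive on all of $D\setminus\Lambda$.

The disc $D$ is isotropic, hence totally real. For $z\in\Lambda$ and $v\in T_zD$ we have $\langle Jv,\nabla\rho\rangle=\om(v,X)=-\la(v)=0$. So (E) applies. We fix a small number $a$, with $0<4a<g(p)$, and then a thin bounded pseudoconvex neighbourhood $U\subset\inte W$ of $K$, in such a way that:
\begin{itemize}
\item[--] $p$ is the only zero of the triple in $U$;
\item[--] $\rho$ is defined near $\overline U\cap\{g\le4a\}$;
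\item[--] $X$, $\s$, $\ga$, $S_+$ are defined near $\overline U\cap\{g\ge-4a\}$, where $\s$ is comparable with $\dist(\cdot,\wD)^2$ and the conclusions of Lemma \ref{gamma} hold;
\item[--] near $\overline U\cap\{|g|\le4a\}$ the functions $S_-$ and $G$ are defined, $g=\Re G$, the estimates \eqref{G1} and \eqref{G2} hold, and $r\le r_0$.
\end{itemize}
Here $r_0>0$ is a small number, specified in Step 5, which does not depend on $a$, $U$ and $\e$. We also fix an open set $U'$ with $K\subset U'\Subset U$. From now on only $\e$ varies, and it is taken as small as needed.

\smallskip\noindent\textit{Step 3. The new potential.}
Let $\Sigma_\e=\Sigma\cup\{\Re\zeta>\e^{-1/3}\}$. At the points of $U\cap\{|g|<4a\}$ where $\zeta\in\Sigma_\e$, define
\[
       P=\e\,\psi(G_\e/\e).
\]
By Lemma \ref{psi}(a), this includes all the points with $a\le|g|<4a$. By Lemma \ref{psi}(b) and the Cauchy estimates,
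\begin{equation}\label{tails}
    P-G_\e=O(\e^3)\ \text{ where }g\le-a,\qquad
    P=O(\e^3)\ \text{ where }\Re\zeta\ge\e^{-1/3},
\end{equation}
together with the derivatives of any fixed order.

Let $\chi$ be a smooth function of $g$, equal to $1$ for $|g|\le2a$ and to $0$ for $|g|\ge3a$. Define a $(0,1)$-form $\vartheta$ on $U$ by
\[
    \vartheta=(P-G_\e)\,\bar\p\chi\ \text{ where }g<0,\qquad
    \vartheta=P\,\bar\p\chi\ \text{ where }g>0,
\]
with the understanding that $\vartheta=0$ outside $\{2a\le|g|\le3a\}$. This form is smooth and $\bar\p$-closed on all of $U$, and it is $O(\e^3)$ with its derivatives. By H\"ormander's $L^2$ theorem \cite[Chapter IV]{H} and interior elliptic estimates, there is a smooth $v$ on $U$ with
\[
      \bar\p v=\vartheta,\qquad \|v\|_{C^1(\overline{U'})}\le C\e^3 .
\]

Let $U_\e$ be the open set obtained by removing from $U'$ the points where $|g|\le a$ and $\zeta\notin\Sigma_\e$. The functions
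\[
\begin{aligned}
    F_-&=\chi\,(P-G_\e)-v &&\text{on }U_\e\cap\{g<2a\},\\
    F_+&=\chi P-\e^2\ga-v &&\text{on }U_\e\cap\{g>-2a\}
\end{aligned}
\]
are holomorphic, and $F_+-F_-=G$ where both are defined. Hence the two expressions
\begin{equation}\label{rhoe}
      \rho_\e=\rho+\Re F_-,\qquad \rho_\e=\s+\Re F_+
\end{equation}
agree on the overlap and define a potential on $U_\e$. The set $U_\e$ is covered by three regions, in which, by \eqref{tails}, we have:
\begin{itemize}
\item[(I)] $\rho_\e=\rho+O(\e^3)$, if $g\le-a$;
\item[(II)] $\rho_\e=\s_\e+O(\e^3)$, if $g\ge a$, or if $|g|\le a$ and $\Re\zeta>\e^{-1/3}$;
\item[(III)] $\rho_\e=\s_\e+\e\Re\psi(\zeta)+O(\e^3)$, if $|g|\le a$, $\zeta\in\Sigma$ and $\Re\zeta\le\e^{-1/3}$.
\end{itemize}
The first derivatives of the three error terms are also $O(\e^3)$. We let
\[
       \Om'=\{z\in U_\e:\rho_\e(z)\le0\}.
\]

\smallskip\noindent\textit{Step 4. $\Om'$ is compact.}
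In region (III) we have $\rho_\e=\rho+O(\e)$ if $|\psi|\ge1$, by Lemma \ref{psi}(c), and $\rho_\e=\s+O(\e)$ if $|\psi|\le1$. Thus each point of $\Om'$ satisfies either $g\le a$ and $\rho\le C\e$, or $g\ge-a$ and $\s\le C\e$. It follows that, for small $\e$, the set $\Om'$ lies in any given neighbourhood of $K$. In particular it stays away from $\p U'$.

It remains to exclude that $\Om'$ accumulates at a point $z\in U'\setminus U_\e$. At such a point $\zeta\notin\Sigma_\e$. By Lemma \ref{psi}(a) we have $-1\le\Re\zeta\le\e^{-1/3}$ and $|\Im\zeta|\ge\pi/2$, so \eqref{star} gives $\s_\e(z)\ge c\e^2$. If $z$ is approached from region (III), then $\Re\psi\to0$, again by Lemma \ref{psi}(a). The point $z$ cannot be approached from region (I), because $|g(z)|<a$. In all cases $\liminf\rho_\e\ge c\e^2-C\e^3>0$ at $z$, and the claim follows.

\smallskip\noindent\textit{Step 5. $X\rho_\e>0$ at the points where $\rho_\e=0$.}
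In region (I) such points satisfy $|\rho|\le C\e^3$. They are close to $\p\Om$, where $X\rho>0$, and the claim holds.

In region (II) we have $|\s_\e|\le C\e^3$, and so $\s=\s_\e+\e^2\Re\ga\ge c\e^2$. By \eqref{key}, $X\rho_\e\ge c\e^2-C\e^3>0$.

In region (III) we have
\begin{equation}\label{level}
      \s_\e=\e b+O(\e^3),\qquad b=-\Re\psi(\zeta)>0 .
\end{equation}
Moreover, $X\rho_\e=X\s_\e+\Re(\psi'XG_\e)+O(\e^3)$. Since $\Re\psi'>0$, \eqref{G2} gives
\begin{equation}\label{Xrho}
   X\rho_\e\ge X\s_\e+c\Re\psi'-C|\psi'|(r+\e^2)-C\e^3 .
\end{equation}
If $|\psi|\ge1$, we use Lemma \ref{psi}(c) and $|X\s|\le C\s\le Cr^2$. We obtain
\[
      X\rho_\e\ge c_1-C_1r-C\e^2,
\]
where $c_1$ and $C_1$ do not depend on $a$ and $U$. This is positive if we have chosen $r_0\le c_1/(2C_1)$.

Suppose now that $|\psi|\le1$. By \eqref{level} we have $c\e^2\le\s\le C\e$, and then \eqref{key} gives $X\s_\e\ge c\e^2-C\e b$. By Lemma \ref{psi}(d) we have $|\Re\zeta|\le\e^{-1/3}$, and so $r\le C(\sqrt\s+\e^{2/3})$ by \eqref{G1}. Inserting these bounds and those of Lemma \ref{psi}(d) in \eqref{Xrho}, we find
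\begin{equation}\label{last}
    X\rho_\e\ge c\e^2+c\big(b+|\psi|^2\big)-C|\psi|\big(\sqrt\s+\e^{2/3}\big).
\end{equation}
If $b\ge|\psi|/2$, the last term is at most $C\sqrt\e\,b$. If $b\le|\psi|/2$, then $|\Im\zeta|\ge1$ by Lemma \ref{psi}(e). In this case \eqref{star} and \eqref{level} give $\e b\ge\s/3\ge c\e^2$. Therefore $\sqrt\s+\e^{2/3}\le C\e^{1/6}\sqrt b$, and the last term is at most $C\e^{1/6}(b+|\psi|^2)$. In both cases the right hand side of \eqref{last} is positive.

\smallskip\noindent\textit{Step 6. Conclusion.}
By Steps 4 and 5, $\Om'$ is a potential domain contained in $U$, and $X$ points out of it along $\p\Om'$. It contains $p$ in its interior, because $\rho_\e(p)=-\e^2\ga(p)+O(\e^3)<0$.

Fix $s>0$ so small that (A2) holds near $W\setminus\{\rho<-s\}$ and $X$ has no zero in $\{-s\le\rho\le0\}$. A point of $\Om$ with $\rho\le-s$ lies in region (I), or else it satisfies $\Re\zeta\le-s/(2\e)$ and lies in region (III) with $|\psi|\ge1$. In both cases $\rho_\e=\rho+O(\e)<0$. Hence $\{\rho\le-s\}\subset\inte\Om'$, and $(\Om',X,\phi)$ satisfies (A1), (A2) and (A3).

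Finally, $\p\Om'\cap\{g<2a\}$ lies in the set where $S_-$ is defined. By \eqref{Spm} and \eqref{rhoe}, near $\p\Om'$ the form $\la-d^c\rho_\e$ has the primitives $S_--\Im F_-$ on $\{g<2a\}$ and $S_+-\Im F_+$ on $\{g>-2a\}$. They agree on the overlap, since
\[
      S_+-S_-=\Im G=\Im(F_+-F_-).
\]
This proves (A4). The triple $(\Om',X,\phi)$ is admissible, and its zeros are those of $(\Om,X,\phi)$ with the exception of $p$.
\end{proof}

\section{Classification results}

We can now state and prove the results described in the introduction.

\begin{theorem}\label{local}
Let $M\subset\C^{n+1}$, $n\ge2$, be a connected Levi umbilical hypersurface.
\begin{itemize}
\item[i)] Near a point where $H\ne0$, $M$ is the zero set of a potential $\rho=|z|^2+\Phi$ which is defined on the pseudoconvex side, is smooth up to $M$, and satisfies $\nabla\rho=2\nu/H$ on $M$.
\item[ii)] Each point of $\{H=0\}$ lies on a complex hypersurface contained in $\{H=0\}$.
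\item[iii)] If $M$ is real analytic and $H\not\equiv0$, then near each of its points the set $\{H=0\}$ is a single complex hypersurface, and $\p\Phi$ extends across it as a closed meromorphic form. The order of the pole is the order of vanishing of $H$.
\item[iv)] If $M$ is compact and bounds the domain $\Om$, then $H>0$ for the outer normal, and $\Om=\{\rho\le0\}$ for a potential $\rho\in C^\infty(\Om)$ with $\rho=0$ and $d\rho\ne0$ on $M$.
\end{itemize}
Conversely, a hypersurface is Levi umbilical if it is the regular zero set of a one sided potential near each point where its Levi form is not zero.
\end{theorem}

\begin{theorem}\label{main}
Let $W\subset\C^{n+1}$, $n\ge1$, be a Weinstein domain. Then there is a potential domain $\Om\subset\inte W$ such that $W\setminus\inte\Om$ is a product cobordism from $\p\Om$ to $\p W$. In particular $\Om$ is isotopic to $W$. The complex tangent bundle of $\p\Om$ and the contact structure of $\p W$ are isomorphic.
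\end{theorem}

\begin{theorem}\label{topo}
Let $M\subset\C^{n+1}$, $n\ge2$, be a compact connected hypersurface, bounding the domain $W$. The following are equivalent:
\begin{itemize}
\item[i)] $M$ is isotopic to a Levi umbilical hypersurface;
\item[ii)] $M$ is isotopic to a strictly pseudoconvex hypersurface;
\item[iii)] $W$ has a Morse function, having $M$ as its regular maximal level set, with no critical point of index greater than $n+1$.
\end{itemize}
The hypersurface in {\rm i)} can be chosen real analytic.
\end{theorem}

\begin{theorem}\label{contact}
A closed connected contact manifold of dimension $2n+1\ge5$ is isomorphic to a Levi umbilical hypersurface of $\C^{n+1}$, with its complex tangent bundle, if and only if it is isomorphic to the boundary of a rationally convex strictly pseudoconvex domain of $\C^{n+1}$.
\end{theorem}

\begin{remark}
Every finitely presented group is the fundamental group of a compact Levi umbilical hypersurface of $\C^{n+1}$, for each $n\ge2$. Indeed, by general position the group is $\pi_1(W)$ for a domain $W\subset\C^{n+1}$ made of a ball, $1$-handles and $2$-handles. As $W$ is obtained from a collar of $\p W$ by adding handles of index at least $4$, we have $\pi_1(\p W)=\pi_1(W)$. Now apply Theorem \ref{topo}.
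\end{remark}

\begin{remark}
The isotopy from a strictly pseudoconvex hypersurface to a Levi umbilical one cannot always be made through strictly pseudoconvex hypersurfaces. It is shown in \cite[Section 1.3]{CE2} that the Grauert tube of $S^3$ is deformation equivalent to a strictly pseudoconvex domain of $\C^3$, but not to a rationally convex one. On the other hand, a domain with Levi umbilical boundary is rationally convex, as we shall see in the proof of Theorem \ref{contact}.
\end{remark}

\begin{proof}[Proof of Theorem \ref{local}]
The converse statement was checked after \eqref{umb}, so we prove i)--iv). For the classical extension theorems for CR functions used below, see \cite{B} and \cite{H}.

\smallskip\noindent\textit{Step 1.} Let $H\ne0$ at a point. By Proposition \ref{ident}, near this point there is a function $f$ on $M$ with $df=\alpha$ and $2\Re f=|z|^2$. It is a CR function, because $df$ is a combination of the $dz_j$. The Levi form is definite, so by Lewy's theorem $f$ extends holomorphically to the pseudoconvex side, smoothly up to $M$. The restrictions of the $dz_j$ to $M$ are linearly independent over $\C$, and hence $\p f/\p z_j=\alpha_j$ on $M$. The potential $\rho=|z|^2-2\Re f$ vanishes on $M$, and there $\p\rho/\p z_j=\bar\nu_j/H$ by \eqref{alpha}. This proves i). It also shows that the $\alpha_j$ are CR functions, and that $\p\Phi=-\alpha$ along $M$.

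\smallskip\noindent\textit{Step 2.} By Proposition \ref{ident} i), $H$ solves a linear homogeneous differential equation along every curve tangent to $\xi$. So $H$ vanishes on the whole orbit, under the sections of $\xi$, of any point where it vanishes. By \cite{Su}, this orbit is an immersed submanifold whose tangent spaces contain $\xi$. If it has dimension $2n$, it is a complex hypersurface. Otherwise it is open in $M$. Then $\xi$ is integrable on it, by \eqref{umb}, and the leaves are complex hypersurfaces. This proves ii).

\smallskip\noindent\textit{Step 3.} Assume that $M$ is real analytic and $H\not\equiv0$. Let $Y=\{w=0\}\subset M$ be a small connected piece of a complex hypersurface given by ii), where $w$ is holomorphic and $dw\ne0$. Let $t$ be a real analytic defining function of $Y$ in $M$. Write $H=t^ku$, where $k\ge1$ and $u$ is real analytic and not identically zero on $Y$. A section $V$ of $\xi$ is tangent to $Y$, so $Vt/t$ is smooth, and Proposition \ref{ident} i) gives
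\[
      Vu=-\big(\beta(V)+k\,Vt/t\big)\,u .
\]
Therefore $u$ has no zero on $Y$, and $\{H=0\}$ coincides with $Y$ near $Y$. The quotient $w/t$ is real analytic on $M$ and different from zero near $Y$. Hence the same is true of $w^k/H$. By \eqref{alpha} and Step 1, the functions $w^k\alpha_j$ are real analytic CR functions on $M$ without common zeros on $Y$. They extend holomorphically to a full neighbourhood. So $\alpha$ extends to a meromorphic form with a pole of order exactly $k$ along $Y$. This form equals $df$ on one side of $M\setminus Y$, and thus it is closed. This proves iii).

\smallskip\noindent\textit{Step 4.} Assume that $M$ is compact. If the compact set $\{H=0\}$ were not empty, $|z|^2$ would attain a maximum on it. By ii), $|z|^2$ would then have a local maximum on a complex hypersurface, which is impossible. At a point of $M$ farthest from the origin we have $H>0$. Hence $H>0$ everywhere.

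By the Hartogs--Bochner theorem, the $\alpha_j$ extend to functions in $C^\infty(\Om)$ which are holomorphic in the interior. The extended form $\alpha$ is closed near $M$, by Step 1, and hence in $\Om$. The closed form $d|z|^2-2\Re\alpha$ vanishes on $TM$. Since $M$ is connected, Lefschetz and Alexander duality give $H^1(\Om,M;\R)\cong H_{2n+1}(\Om;\R)=0$. So this form has a primitive $\rho$ which vanishes on $M$. The function $\rho$ is a potential, it agrees near $M$ with the one of Step 1, and it is negative in the interior by the maximum principle. This proves iv).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The Weinstein structure of $W$ is an admissible triple with $\Om=\emptyset$. Applying Theorem \ref{handle} finitely many times, we get an admissible triple $(\Om,X,\phi)$ without zeros. By \eqref{lyap} and (A3), every trajectory of $X$ in $W\setminus\inte\Om$ runs from $\p\Om$ to $\p W$ in finite time. So $W\setminus\inte\Om$ is a product.

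The flow of $X$ preserves $\ker\la$, and $\la(X)=0$. Hence the map $\p\Om\to\p W$ defined by the trajectories is an isomorphism between the contact structures induced by $\la$. Near each of the two hypersurfaces, the outward pointing Liouville fields form a convex set. By Gray's stability theorem they all induce isomorphic contact structures. On $\p W$ we compare $X$ with the original Liouville field. On $\p\Om$ we compare $X$ with $\nabla\rho$, which induces the complex tangent bundle $\ker d^c\rho\cap T\p\Om$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{topo} and \ref{contact}]
We use three known facts.
\begin{itemize}
\item[(R1)] A strictly pseudoconvex domain $\Om\subset\C^{n+1}$ is rationally convex if and only if $\Om=\{u\le0\}$ for a strictly plurisubharmonic defining function $u$ on $\Om$ such that $dd^cu$ extends to a K\"ahler form of $\C^{n+1}$ (\cite{DS,N}; see \cite[Criterion 3.1]{CE2}).
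\item[(R2)] A rationally convex strictly pseudoconvex domain is isotopic to a Weinstein domain of $(\C^{n+1},\om)$, whose Weinstein structure is homotopic to the one defined by the complex structure of the original domain \cite[Theorem 1.5(b)]{CE2}. In particular, the two boundaries are isomorphic contact manifolds.
\item[(R3)] If $n\ge2$, a domain satisfying condition iii) of Theorem \ref{topo} is isotopic to a rationally convex strictly pseudoconvex domain \cite[Theorems 1.2 and 1.7]{CE2}.
\end{itemize}

In Theorem \ref{topo}, i) implies ii) by Theorem \ref{local} iv). Next, ii) implies iii), because a strictly pseudoconvex domain has a strictly plurisubharmonic defining Morse function, and the indices of such a function are at most $n+1$. Assume iii). By (R3) and (R2), $W$ is isotopic to a Weinstein domain. By Theorem \ref{main} it is isotopic to a potential domain, whose boundary is real analytic and Levi umbilical. This proves Theorem \ref{topo}.

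Let $M=\p\Om$ be compact, connected and Levi umbilical. By Theorem \ref{local} iv), $\Om$ is strictly pseudoconvex and has a defining function $\rho$ with $dd^c\rho=4\om$. By (R1) it is rationally convex. Conversely, by (R2) and Theorem \ref{main}, the boundary of a rationally convex strictly pseudoconvex domain is isomorphic, as a contact manifold, to the boundary of a potential domain. This proves Theorem \ref{contact}.
\end{proof}

\end{document}
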